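# A one-step proof of the canonical tree-of-tangles theorem for structurally submodular separation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht and Kneip proved that the profiles of a structurally submodular separation system can be distinguished by a canonical nested set. They construct this set recursively, passing to a smaller system in every round. We give a short, self-contained proof of the most general form of their theorem, in which the nested set is defined explicitly. Each ordered pair of profiles determines one separation, and a comparison of cardinalities selects a nested subfamily. Submodularity is used in just one elementary observation.

## 1. The theorem

A *separation system* is a poset $S$ with an order-reversing involution $s\mapsto s^*$. Its elements are *separations*. An *isomorphism* is an order isomorphism commuting with the involutions. Separation systems are finite, as is implicit in [7]; Section 4 shows that this assumption cannot be dropped. All our separations are oriented, so our $S$ is the $\vec S$ of [7].

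Two separations $r,s$ are *nested* if $r$ is comparable with $s$ or with $s^*$. Otherwise they *cross*. A set of separations is *nested* if its elements are pairwise nested.

An *orientation* of $S$ is a subset $P$ containing exactly one element of each set $\{s,s^*\}$. It is *consistent* if there are no distinct $r,s\in P$ with $r^*\le s$. A separation *distinguishes* two orientations if it lies in exactly one of them. A set $N\subseteq S$ *distinguishes* a set $\mathcal P$ of orientations if every two distinct members of $\mathcal P$ are distinguished by some element of $N$.

A *$\mathcal P$-join* of $r$ and $s$ is a supremum $r\vee s$ in the poset $S$ that lies in every $P\in\mathcal P$ containing both $r$ and $s$. A *$\mathcal P$-meet* of $r$ and $s$ is a separation $j^*$, where $j$ is a $\mathcal P$-join of $r^*$ and $s^*$. The system $S$ is *$\mathcal P$-submodular* if every two crossing separations have a $\mathcal P$-join or a $\mathcal P$-meet.

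**Theorem** (Elbracht and Kneip [7, Theorem 3]). *Let $\mathcal P$ be a set of consistent orientations of a separation system $S$, and suppose that $S$ is $\mathcal P$-submodular. Then there is a nested set $N(S,\mathcal P)\subseteq S$ that distinguishes $\mathcal P$. It can be chosen canonically: if $\varphi\colon S\to S'$ is an isomorphism and $\mathcal P'=\{\varphi(P):P\in\mathcal P\}$, then $\varphi(N(S,\mathcal P))=N(S',\mathcal P')$.*

Replacing each $s\in N(S,\mathcal P)$ by $\{s,s^*\}$ gives the unoriented formulation in [7].

The Theorem includes the version for profiles, [7, Theorem 2]. There $S$ lies in a *universe* $U$, a lattice with an order-reversing involution. It is assumed to be *structurally submodular*: for all $r,s\in S$, at least one of $r\vee s$ and $r\wedge s$, taken in $U$, lies in $S$. The members of $\mathcal P$ are *profiles*: consistent orientations that never contain all of $r$, $s$ and $(r\vee s)^*$. If $r\vee s\in S$, then it is also the supremum in $S$, and the profile condition makes it a $\mathcal P$-join. Otherwise the same applies to $r^*\vee s^*=(r\wedge s)^*$. So $S$ is $\mathcal P$-submodular.

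## 2. Previous work and what is new

Trees of tangles originate with Robertson and Seymour [12]. For universes with a submodular order function, a canonical theorem was proved by Diestel, Hundertmark and Lemanczyk [6], extending results for graphs [3]. Carmesin and Kurkofka [4] found a one-step canonical construction, but it too needs a submodular order function, as does the recent approach of von Bergen and Diestel [2]. Structural submodularity in a universe need not be induced by such a function [9].

Without an order function, the non-canonical theorem is due to Diestel, Erde and Weißauer [5]. Elbracht, Kneip and Teegen [8] gave a short proof of it using their splinter lemma. The canonical version of that lemma requires stronger hypotheses.

The simplest previous proof of the Theorem that I know is the original one [7]. It calls a separation *exclusive* if it lies in exactly one member of $\mathcal P$, and proves five lemmas:

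1. A separation nested with two crossing separations is nested with their joins and meets (the "fish lemma").
2. Exclusive separations exist.
3. Maximal exclusive separations of different orientations are nested.
4. Those of a single orientation have an exclusive infimum, which inherits their nestedness.
5. The separations nested with all maximal exclusive separations form a system that is again submodular and still distinguishes the remaining orientations.

The construction then recurses into this subsystem. Albrechtsen [1, Section 5] also proceeds round by round, obtaining separations with additional properties but a more restricted form of canonicity.

**What is new** here is the construction and its proof. For distinct $P,Q\in\mathcal P$ we define a separation $s_{PQ}$ that cuts off a set $V_{PQ}\subseteq\mathcal P$ containing $P$ but not $Q$. We then show that the separations

$$
s_P=\min\{\,s_{PQ}\;:\;Q\neq P,\ |V_{PQ}|\le |V_{QP}|\,\},
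$$

for all $P$ for which this set is non-empty, form the required nested set.

There is no recursion on $S$ or $\mathcal P$. Exclusive separations do not appear, and steps 1, 2 and 5 above are not needed in any form. In particular, we never have to show that earlier choices leave enough separations for later ones. Instead, we use a single chain of four inequalities, in Lemma 3.

Two ingredients are inherited from [7]: the extremal argument in Lemma 1, which occurs in the proofs of steps 3 and 4, and the idea of combining extremal separations rather than choosing among them. Properties (B) and (C) in Lemma 2 are modelled on the uncrossing of minimum cuts [10] and on leftmost minimum separations between tangles [11]. Here we obtain them with no order function to minimise. The proof uses no external results.

## 3. The proof

### Notation

Think of the members of $\mathcal P$ as points, and of a separation $s$ as cutting off the set

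$$
V(s)=\{P\in\mathcal P: s\notin P\}.
$$

We may assume the hypotheses in the following form.

- **(S1)** $V(s^*)=\mathcal P\setminus V(s)$, and $r\le s$ implies $V(r)\subseteq V(s)$.
- **(S2)** If $r$ and $s$ cross, then $r\vee s$ exists and $V(r\vee s)=V(r)\cup V(s)$, or $r\wedge s$ exists and $V(r\wedge s)=V(r)\cap V(s)$.

This is a direct translation, except for separations $s$ comparable with $s^*$. To deal with these, delete all $s$ with $s=s^*$; they distinguish nothing. Then retain a relation $r\le s$ only if $V(r)\subseteq V(s)$. The result is a separation system satisfying (S1). By consistency, only relations of the form $s^*\le s$ are lost in the second step, so nestedness is unchanged.

To check (S2), let $j$ be a $\mathcal P$-join of crossing separations $r,s$ in the original system. Then $j\notin\{j^*,r^*,s^*\}$, since each of these equalities would give $r\le s^*$. So $j$ and the relations $r,s\le j$ survive. Together with the definition of a $\mathcal P$-join, this gives $V(j)=V(r)\cup V(s)$. Hence $j$ is still the supremum of $r$ and $s$. Meets are dual.

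### Minimal separations

For $P\in\mathcal P$, call a separation *$P$-minimal* if it is a minimal element of $\{s:P\in V(s)\}$. Part (a) of the next lemma is our only use of (S2).

**Lemma 1.** *Let $m$ be $P$-minimal.*

*(a) If $P\in V(s)$ and $V(m)\cup V(s)\ne\mathcal P$, then $m\vee s$ exists and $V(m\vee s)=V(m)\cup V(s)$.*

*(b) If $n$ is $R$-minimal, $R\notin V(m)$ and $P\notin V(n)$, then $m\le n^*$.*

*Proof.* (a) This is clear if $m$ and $s$ are comparable. By (S1), the hypotheses exclude $m\le s^*$ and $s^*\le m$. So we may assume that $m$ and $s$ cross. The second alternative in (S2) would give $m\wedge s<m$ with $P\in V(m\wedge s)$, contrary to minimality. Hence the first alternative holds.

(b) We have $P\in V(n^*)$ and $R\notin V(m)\cup V(n^*)$. By (a), $j=m\vee n^*$ exists and $R\in V(j^*)$. Since $j^*\le n$ and $n$ is $R$-minimal, $j^*=n$. Thus $m\le j=n^*$. ∎

### One separation for each ordered pair

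A *$P$-sequence* is a sequence $m_1,\dots,m_k$ of separations, with repetitions allowed, in which each $m_i$ is $P_i$-minimal for some

$$
P_i\in\{P\}\cup V(m_1)\cup\dots\cup V(m_{i-1}).
$$

It *avoids* $Q$ if no $V(m_i)$ contains $Q$.

By a *pair* we mean an ordered pair of distinct members of $\mathcal P$. For a pair $(P,Q)$, let $M_{PQ}$ be the set of all separations that occur in some $P$-sequence avoiding $Q$. This set is non-empty: take any $s\in Q\setminus P$ and a $P$-minimal $m\le s$.

A concatenation of $P$-sequences is a $P$-sequence. So there is a single $P$-sequence whose set of terms is exactly $M_{PQ}$. Call it a *listing* of $M_{PQ}$.

**Lemma 2.** *The supremum $s_{PQ}=\sup M_{PQ}$ exists. Writing $V_{PQ}=V(s_{PQ})$, we have the following for all pairs $(P,Q)$ and $(R,T)$.*

- **(A)** *$P\in V_{PQ}$ and $Q\notin V_{PQ}$.*
- **(B)** *If $R\in V_{PQ}$ and $Q\notin V_{RT}$, then $s_{RT}\le s_{PQ}$.*
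- **(C)** *If $R\notin V_{PQ}$ and $P\notin V_{RT}$, then $s_{RT}\le s_{PQ}^*$.*

*Proof.* Let $m_1,\dots,m_k$ be a listing of $M_{PQ}$, with $P_i$ as above. For $i>1$, the point $P_i$ lies in $V(m_1)\cup\dots\cup V(m_{i-1})$, and $Q$ lies in no $V(m_h)$. So Lemma 1(a) allows us to join the terms one at a time. Thus $s_{PQ}$ exists and $V_{PQ}=\bigcup_i V(m_i)$, which gives (A).

Let $n_1,\dots,n_\ell$ be a listing of $M_{RT}$, with corresponding points $R_j$.

(B) By hypothesis, $m_1,\dots,m_k,n_1,\dots,n_\ell$ is a $P$-sequence avoiding $Q$. Hence $M_{RT}\subseteq M_{PQ}$.

(C) We show that $m_i\le n_j^*$, equivalently $n_j\le m_i^*$, by induction on $i+j$. First, $P_i\notin V(n_j)$. If $P_i=P$, this holds by hypothesis. Otherwise $P_i\in V(m_h)$ for some $h<i$, and $V(m_h)\subseteq V(n_j^*)$ by induction. Symmetrically, $R_j\notin V(m_i)$. So Lemma 1(b) gives $m_i\le n_j^*$.

Taking the supremum over $i$ gives $s_{PQ}\le n_j^*$, that is, $n_j\le s_{PQ}^*$. Now take the supremum over $j$. ∎

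By (A), we can always apply (C) with $(R,T)=(Q,P)$. Therefore

$$
V_{PQ}\cap V_{QP}=\emptyset. \tag{D}
$$

### Choosing the smaller side

Call a pair $(P,Q)$ *light* if $|V_{PQ}|\le|V_{QP}|$. At least one of $(P,Q)$ and $(Q,P)$ is light.

**Lemma 3.** *If $(P,Q)$ and $(R,T)$ are light and $R,T\in V_{PQ}$, then $s_{RT}<s_{PQ}$.*

*Proof.* The two separations differ, because $T\in V_{PQ}\setminus V_{RT}$. So by (B) it suffices to show that $Q\notin V_{RT}$.

Suppose that $Q\in V_{RT}$. By (D) we have $T\notin V_{QP}$ and $Q\notin V_{TR}$. Apply (B) twice:

- From $Q\in V_{RT}$ and $T\notin V_{QP}$ we get $V_{QP}\subseteq V_{RT}$.
- From $T\in V_{PQ}$ and $Q\notin V_{TR}$ we get $V_{TR}\subseteq V_{PQ}$. This inclusion is strict, since $R\in V_{PQ}\setminus V_{TR}$.

As both pairs are light, we obtain the contradiction

$$
|V_{PQ}|\le|V_{QP}|\le|V_{RT}|\le|V_{TR}|<|V_{PQ}|. \qquad ∎
$$

### Proof of the Theorem

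For $P\in\mathcal P$, let $L_P=\{s_{PQ}:(P,Q)\text{ is light}\}$.

If $L_P$ is non-empty, it has a least element $s_P$. Indeed, take a light pair $(P,Q)$ with $s_{PQ}$ minimal in $L_P$. For every light pair $(P,R)$ we have $R\notin V_{PQ}$, since otherwise Lemma 3 gives $s_{PR}<s_{PQ}$. Hence $s_{PQ}\le s_{PR}$ by (A) and (B).

Define

$$
N(S,\mathcal P)=\{s_P: P\in\mathcal P,\ L_P\ne\emptyset\}.
$$

*The set distinguishes $\mathcal P$.* Name any two distinct members $P,Q$ of $\mathcal P$ so that $(P,Q)$ is light. Then $P\in V(s_P)\subseteq V_{PQ}$ and $Q\notin V_{PQ}$. So $s_P$ distinguishes them.

*The set is nested.* Consider $s_P$ and $s_R$ with $P\ne R$, named so that $(R,P)$ is light. Then $s_R\le s_{RP}$, and so $P\notin V(s_R)$. If $R\notin V(s_P)$, then $s_R\le s_P^*$ by (C). If $R\in V(s_P)$, then $s_R\le s_{RP}<s_P$ by Lemma 3.

*The set is canonical.* Its definition involves no choices. Explicitly, an isomorphism $\varphi$ satisfies $V(\varphi(s))=\{\varphi(P):P\in V(s)\}$, so it respects the deletions made at the start of this section. It maps $P$-minimal separations to $\varphi(P)$-minimal ones, and $M_{PQ}$ onto $M_{\varphi(P)\varphi(Q)}$. Hence it maps $s_{PQ}$ to $s_{\varphi(P)\varphi(Q)}$, preserves lightness, and maps $L_P$ onto $L_{\varphi(P)}$. Thus $\varphi(N(S,\mathcal P))=N(S',\mathcal P')$. ∎

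## 4. Two remarks

**The result is a tree set of size at most $|\mathcal P|$.** The bound is immediate from the definition. Being a tree set means that, among the elements of $N(S,\mathcal P)$ and their images under $*$, there are no $r,s$ with $r<s$ and $r<s^*$. Such an $r$ would have $V(r)=\emptyset$ by (S1), contrary to (A).

**Finiteness is needed.** Let $A=\mathbb Z^2$ with the product order, and let $A^*$ be an order-reversed copy whose elements are incomparable with those of $A$. Adding a least element $0$ and a greatest element $0^*$ gives a universe, with profiles $A\cup\{0\}$ and $A^*\cup\{0\}$. The translations of $\mathbb Z^2$ induce automorphisms that fix both profiles and act transitively on $A$. So a canonical set distinguishing the two profiles contains all of $A$ or all of $A^*$, and is not nested.
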